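# A short proof of Molino's theorem on parabolic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molino proved that a holomorphic self-map of a surface which fixes a smooth curve pointwise, and is tangential to it, has parabolic curves at every non-corner singular point of pure order one and non-zero residual index. We give a short self-contained proof. One substitution makes the leading-order equation linear, and one lemma produces an invariant graph near an explicit solution of that equation. No earlier result of holomorphic dynamics is used, not even the Écalle–Hakim theorem.

## 1. Introduction

Let $f$ be a germ of holomorphic self-map of a complex surface $M$ at a fixed point $p$. A *parabolic curve* for $f$ at $p$ is an injective holomorphic map $\varphi\colon\Delta\to M$ such that:

- $\Delta\subset\mathbb C$ is a simply connected domain with $0\in\partial\Delta$;
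- $\varphi$ extends continuously to $0$, with $\varphi(0)=p$;
- $f(\varphi(\Delta))\subset\varphi(\Delta)$, and $f^n\to p$ on $\varphi(\Delta)$.

For the curves constructed below the convergence is uniform. We prove the following theorem, whose terms are recalled in §2.

**Theorem 1** (Molino [Mo, Theorem 1.6]). *Let $S$ be a one-dimensional submanifold of a complex surface $M$, and let $f$ be a germ about $S$ of holomorphic self-map of $M$ with $f|_S=\mathrm{id}_S$. Assume that $df$ acts as the identity on the normal bundle of $S$ and that $f$ is tangential to $S$. Let $p\in S$ be a singular point of $f$, not a corner, with $\nu_o(f,p)=1$ and $\mathrm{Ind}(f,S,p)\ne0$. Then there exist parabolic curves for $f$ at $p$.*

### Previous results and proofs

Écalle [Ec] and Hakim [Ha] constructed parabolic curves along non-degenerate characteristic directions. Hakim's proof builds an approximate solution of high order in powers and logarithms. It then shows that an operator defined by a sum along orbits is a contraction; see the recent survey [Lo]. Abate [Ab] introduced the residual index and obtained parabolic curves when it is not a non-negative rational number.

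Molino derives most cases of Theorem 1 from Hakim's results, after blow-ups. One resonant case remains and occupies most of her paper. It requires successive corrections obtained from the asymptotic theory of singular differential equations, estimates for orbits and their derivatives, and a new contraction argument.

The strongest known result is due to López-Hernanz and Rosas [LR, §4]. They obtain a parabolic curve without the hypotheses $\nu_o=1$ and $\mathrm{Ind}\neq0$. Their proof applies Seidenberg's resolution theorem and the Camacho–Sad theorem to the formal infinitesimal generator of $f$. The curves then come from the stable manifold theorem of López-Hernanz, Raissy, Ribón and Sanz [LRRS], or from Vivas's construction of parabolic domains with Fatou coordinates [Vi]. For non-zero index, the Écalle–Hakim theorem can replace [LRRS]; see [LR, §5].

### What is new

The contribution of this note is the proof. It covers Theorem 1 in full, but does not address the more general statement of [LR].

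Beyond elementary complex analysis, it uses only the Schauder–Tychonoff theorem: *a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point* [Ru, Theorem 5.28]. It needs no resolution of singularities, formal solutions, Fatou coordinates, orbit asymptotics or contraction estimates. The resonant case is covered by the same computation as the non-resonant ones.

Here is the idea. In suitable variables $(x,t)$, the orbits of $f$ follow, to leading order, the solutions of a linear equation
$$x\,\frac{dt}{dx}=\lambda t+\beta .$$
This equation has a solution $\tau$ which is either constant or logarithmic, and the other solutions are $\tau+Cx^\lambda$. If $\operatorname{Re}\lambda<1/2$, these other solutions leave the tube $|t-\tau|\le|x|^{1/2}$ as $x\to0$. The neglected terms are much smaller than the width of the tube, so $f$ also pushes the boundary of the tube outwards. This alone forces the tube to contain an invariant graph. If $\operatorname{Re}\lambda\ge1/2$, the same substitution replaces $\lambda$ by $\lambda-1$, and we repeat.

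Several ingredients have precedents. The logarithmic first approximation in the resonant case is Molino's. Lowering $\lambda$ by a blow-up is the classical device of Briot and Bouquet. Lemma 3 is a holomorphic form of Hadamard's graph transform, in the spirit of the crossed mappings of Hubbard and Oberste-Vorth [HO]. The theorems of Montel and Schauder–Tychonoff were used to construct stable manifolds by López-Hernanz, Ribón, Sanz and Vivas [LRSV, §6].

## 2. The statement in coordinates

Choose coordinates $(z,w)$ centred at $p$ with $S=\{z=0\}$. Write $f-\mathrm{id}=\ell\cdot(g_1,g_2)$ with $g_1,g_2$ coprime. The definitions are as follows.

- The *pure order* $\nu_o(f,p)$ is the smaller of the orders of $g_1$ and $g_2$ at the origin. The point $p$ is *singular* if $\nu_o(f,p)\geq1$.
- The point $p$ is *not a corner* if $S$ is the only component of the fixed point set at $p$.
- The map $f$ is *tangential* to $S$ if the function $w\mapsto\lim_{z\to0}g_1/(zg_2)$ is not identically $\infty$. Its residue at $w=0$ is then the *index* $\mathrm{Ind}(f,S,p)$.

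Assume the hypotheses of Theorem 1. Since $p$ is not a corner, we may take $\ell=z^r$ with $r\ge1$. Since $f$ is tangential, $z$ divides $g_1$. Thus
$$f(z,w)=\bigl(z+z^{r+1}A(z,w),\; w+z^rB(z,w)\bigr), \tag{1}$$
and the index is the residue of $A(0,w)/B(0,w)$ at $0$.

The index is non-zero, so this quotient has a pole. Hence $A(0,w)$ has a finite order $k-1\ge0$, and $B(0,w)$ has order at least $k$. If $k\ge2$, then $zA$ and $B(0,w)$ both have order at least two, so $\nu_o(f,p)=1$ forces $\partial_zB(0,0)\ne0$. Therefore
$$\begin{gathered}
A=aw^{k-1}+O(|z|+|w|^k),\qquad B=bz+cw^k+O(|z|^2+|zw|+|w|^{k+1}),\\
a\neq0,\qquad b\ne0\ \text{ if }k\ge2 .
\end{gathered}\tag{2}$$
So Theorem 1 follows from the next statement.

**Theorem 2.** *Let $r,k\ge1$ be integers, let $A,B$ be holomorphic germs satisfying (2), and let $f$ be given by (1). Put $N=kr+k-1$. Then every neighbourhood of the origin contains $N$ pairwise disjoint parabolic curves for $f$ at the origin, none of which meets $\{z=0\}$.*

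Molino's resonant case is $k\ge2$, $a=kc$. The number $N$ is the number of curves she obtains in the other cases. Since the curves avoid $S$, they can be blown down when $S$ is an exceptional divisor, which gives her application to characteristic directions [Mo, Corollary 1.7].

## 3. An invariant graph lemma

Let $\mathbb D$ be the open unit disc.

**Lemma 3.** *Let $N\ge1$ and $\operatorname{Re}\kappa>0$. Let*
$$G(s,u)=\bigl(s+\delta(s,u),\,u_1(s,u)\bigr)$$
*be holomorphic near the set $\{\operatorname{Re}s\ge R_0,\ |\operatorname{Im}s|\le1,\ |u|\le1\}$, with $\delta$ nowhere zero. Suppose that, uniformly on this set as $\operatorname{Re}s\to+\infty$,*
$$\delta\to0,\qquad \frac{\delta}{|\delta|}=e^{-iN\operatorname{Im}s}+o(1),\qquad u_1=u+\delta\,\bigl(\kappa u+o(1)\bigr). \tag{3}$$
*Fix $\theta\in(0,1)$ with $N\theta+|\arg\kappa|<\pi/2$, and put $\Pi=\{\operatorname{Re}s>R,\ |\operatorname{Im}s|<\theta\}$.*

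*Then for every large $R$ there is a holomorphic function $\psi\colon\Pi\to\overline{\mathbb D}$ whose graph is mapped into itself by $G$. Under iteration of $G$, $\operatorname{Re}s$ tends to $+\infty$ uniformly on this graph.*

*Proof.* By (3) and the choice of $\theta$, the following hold on $\overline\Pi\times\overline{\mathbb D}$ when $R$ is large:

(a) $\operatorname{Re}\delta>0$ and $|\delta|<\theta/2$.

(b) If $|\operatorname{Im}s|\ge\theta/2$, then $\operatorname{Im}\delta$ and $\operatorname{Im}s$ have opposite signs.

(c) If $|u|=1$, then
$$\operatorname{Re}\frac{u_1}{u}\ \ge\ 1+|\delta|\bigl(|\kappa|\cos(N\theta+|\arg\kappa|)-o(1)\bigr)\ >\ 1 .$$

By (a) and (b), $s+\delta(s,u)\in\Pi$ for all $(s,u)\in\Pi\times\overline{\mathbb D}$.

Let $K$ be the set of holomorphic maps $\Pi\to\overline{\mathbb D}$. It is convex, and by Montel's theorem it is compact for the topology of locally uniform convergence. For $\psi\in K$, the function
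$$g(s,u)=u_1(s,u)-\psi\bigl(s+\delta(s,u)\bigr)$$
is holomorphic near $\Pi\times\overline{\mathbb D}$. By (c), $\operatorname{Re}(g/u)>0$ on the circle $|u|=1$. Hence $g(s,\cdot)$ has winding number one on this circle, and so has exactly one zero in $\mathbb D$. This zero is
$$(T\psi)(s)=\frac1{2\pi i}\oint_{|u|=1}u\,\frac{\partial_ug(s,u)}{g(s,u)}\,du .$$

The formula shows that $T\psi$ is holomorphic, so $T$ maps $K$ into $K$. It also shows that $T$ is continuous. Indeed, if $\psi_j\to\psi$ in $K$, then the corresponding functions $g_j$ and $\partial_ug_j$ converge to $g$ and $\partial_ug$ uniformly on compact subsets of $\Pi\times\partial\mathbb D$, where $g$ does not vanish.

By the Schauder–Tychonoff theorem, $T$ has a fixed point $\psi$. The identity $g(s,\psi(s))=0$ says that $G$ maps the graph of $\psi$ into itself.

Finally, $\operatorname{Re}s$ increases along orbits in the graph, by (a). For any $R'>R$, the function $\operatorname{Re}\delta$ has a positive minimum on the compact part of $\overline\Pi\times\overline{\mathbb D}$ where $\operatorname{Re}s\le R'$. So all these orbits satisfy $\operatorname{Re}s>R'$ after a number of steps depending only on $R'$. ∎

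## 4. Proof of Theorem 2

Put
$$\lambda=k\Bigl(\frac{kc}{a}-1\Bigr),\qquad \beta=\frac{k^2b}{a},\qquad
\tau(s)=\begin{cases}-\beta/\lambda&\text{if }\lambda\ne0,\\ -\beta s&\text{if }\lambda=0.\end{cases}$$
In both cases, for all $s,\delta\in\mathbb C$,
$$\tau(s+\delta)-\tau(s)=-\delta\,\bigl(\lambda\tau(s)+\beta\bigr). \tag{4}$$

### Step 1. The substitution $z=x^k$, $t=w^k/z$

If $k=1$, let $H=\mathbb C$ and $y=t$. If $k\ge2$, then $\tau(1)\neq0$ because $b\ne0$. In that case let $H$ be the half-plane $\{t:\operatorname{Re}(t/\tau(1))>1/2\}$, and fix a branch $y=t^{1/k}$ on $H$. In both cases $|y^{k-1}|$ is bounded below on $H$ by a positive constant (with $y^0=1$). Define
$$(z,w)=\sigma(x,t)=(x^k,\,xy).$$
The map $\sigma$ is injective on $\mathbb C^*\times H$. This is clear for $k=1$, and for $k\geq 2$ we recover $t=w^k/z$ and then $x=w/y$.

Put $L=1+|t|$ and $\varepsilon=|x|L^3$. We work where $t\in H$ and $\varepsilon$ is small, and all estimates in this step are uniform there. Since $|y|^j\le L$ for $0\le j\le k$, (2) gives
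$$\begin{aligned}
P&:=x^{kr}A(x^k,xy)=x^N\bigl(ay^{k-1}+O(|x|L)\bigr),\\
Q&:=x^{kr-1}B(x^k,xy)=x^N\bigl(b+ct+O(|x|L^2)\bigr).
\end{aligned}$$
In particular, $P$ and $Q$ are $O(|x|^NL)$. Using the principal root of $1+P$, set
$$x_1=x(1+P)^{1/k},\qquad y_1=\frac{y+Q}{(1+P)^{1/k}},\qquad t_1=y_1^k,\qquad F(x,t)=(x_1,t_1).$$
The map $F$ is holomorphic, also at $x=0$, and (1) says that $f(\sigma(x,t))=(x_1^k,\,x_1y_1)$. Expanding,
$$\frac{x_1}{x}=1+\frac Pk+O(|x|^{2N}L^2),\qquad
t_1=\frac{(y+Q)^k}{1+P}=t+ky^{k-1}Q-tP+O(|x|^{2N}L^3).$$
Substitute the expressions for $P$ and $Q$. Since $N\ge1$, every error term is $O(|x|^N\varepsilon)$. As $|y^{k-1}|$ is bounded below, we obtain
$$x_1=x\bigl[1+h\,(1+O(\varepsilon))\bigr],\qquad t_1=t+h\,\bigl(\lambda t+\beta+O(\varepsilon)\bigr),\qquad h:=\frac ak\,x^Ny^{k-1}. \tag{5}$$

Both $y_1-y$ and $t_1-t$ are $O(\varepsilon)$, and the distinct $k$-th roots of a point of $H$ are uniformly separated. So $y_1$ is the chosen root of $t_1$ whenever $\varepsilon$ is small and $t_1\in H$. At all such points,
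$$f\circ\sigma=\sigma\circ F. \tag{6}$$

### Step 2. The case $\operatorname{Re}\lambda<1/2$

This includes the resonant case $\lambda=0$. For a constant $\omega$ with $|\omega|=1$, put
$$x=\omega e^{-s},\qquad t=\tau(s)+e^{-s/2}u,\qquad |\operatorname{Im}s|\le1,\quad |u|\le1 .$$
All limits below are uniform as $\operatorname{Re}s\to+\infty$. We have $L=O(|s|)$, and so
$$\varepsilon=O(|s^3e^{-s}|)=o(|e^{-s/2}|). \tag{7}$$

If $k\ge2$, then $t/\tau(1)$ is $1+o(1)$ or $s+o(1)$. Hence $t\in H$ for large $\operatorname{Re}s$, and $\arg(t/\tau(1))\to0$. It follows that $y^{k-1}/|y^{k-1}|$ has a limit $\gamma$, which does not depend on $\omega$. For $k=1$ this holds with $\gamma=1$. Let $\omega$ be any of the $N$ points of the unit circle satisfying
$$-a\gamma\,\omega^N>0 .$$

We write $F$ in the variables $(s,u)$ as $G(s,u)=(s+\delta,u_1)$. That is, $\delta=-\log(x_1/x)$ with the principal logarithm, and $u_1$ is defined by
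$$t_1=\tau(s+\delta)+e^{-(s+\delta)/2}u_1 .$$
Since $h=O(\varepsilon)$, the first formula in (5) gives
$$\delta=-h\,(1+O(\varepsilon))=-\frac ak\,\omega^Ny^{k-1}e^{-Ns}\,(1+O(\varepsilon)).$$
Thus $\delta\neq0$ for large $\operatorname{Re}s$, and the first two conditions in (3) hold.

The quantity $\lambda t+\beta$ is bounded: it equals $\beta$ if $\lambda=0$, and $\lambda e^{-s/2}u$ otherwise. So the second formula in (5) becomes
$$t_1-t=-\delta\,\bigl(\lambda t+\beta+O(\varepsilon)\bigr).$$
Subtract (4), multiply by $e^{s/2}$ and use (7). This gives $e^{-\delta/2}u_1-u=-\delta\,(\lambda u+o(1))$, and therefore
$$u_1=u+\delta\,\bigl((\tfrac12-\lambda)u+o(1)\bigr).$$

So Lemma 3 applies with $\kappa=\frac12-\lambda$. Let $\psi\colon\Pi\to\overline{\mathbb D}$ be the function it provides. The map $s\mapsto e^{-s}$ sends $\Pi$ biholomorphically onto the sector $\Delta=\{0<|\zeta|<e^{-R},\ |\arg\zeta|<\theta\}$. Define $\varphi_\omega\colon\Delta\to\mathbb C^2$ by
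$$\varphi_\omega(e^{-s})=\sigma\bigl(\omega e^{-s},\ \tau(s)+e^{-s/2}\psi(s)\bigr).$$

This map is holomorphic and injective, and its image avoids $\{z=0\}$. Its norm is $O(|se^{-s}|)$. Hence it extends continuously by $\varphi_\omega(0)=0$, and its image lies in any prescribed neighbourhood of the origin if $R$ is large. By (6) and Lemma 3, $f$ maps the image into itself and $f^n\to0$ uniformly on it. So $\varphi_\omega$ is a parabolic curve.

The $N$ sectors $\omega\Delta$ are pairwise disjoint because $N\theta<\pi/2$. Since $\sigma$ is injective, the $N$ curves are pairwise disjoint too.

### Step 3. The general case

We argue by induction on the least integer $j\ge0$ such that $\operatorname{Re}\lambda<j+\frac12$, for all $r$ and $k$ at once. Step 2 is the case $j=0$.

Let $j\ge1$. Then $\lambda\ne0$, so $\tau$ is a constant, and it belongs to $H$. Put $v=t-\tau$, so that $\lambda t+\beta=\lambda v$. The map $F$ is holomorphic near $(x,v)=(0,0)$, and there $\varepsilon=O(|x|)$. Let $\tilde a\neq0$ be the value of $\frac aky^{k-1}$ at $t=\tau$. In the coordinates $(x,v)$, formula (5) says that
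$$F(x,v)=\bigl(x+x^{N+1}\tilde A,\ v+x^N\tilde B\bigr),$$
where $\tilde A$ and $\tilde B$ are holomorphic and, for some $\tilde b\in\mathbb C$,
$$\tilde A=\tilde a+O(|x|+|v|),\qquad \tilde B=\tilde bx+\lambda\tilde a\,v+O(|x|^2+|xv|+|v|^2).$$
This is the form (1)–(2) with $(r,k)$ replaced by $(N,1)$, so no condition on $\tilde b$ is required. The number $N$ is unchanged, and $\lambda$ is replaced by $\lambda\tilde a/\tilde a-1=\lambda-1$.

By induction, $F$ has $N$ disjoint parabolic curves at $(x,t)=(0,\tau)$. They avoid $\{x=0\}$ and lie in as small a neighbourhood of that point as we wish. The map $\sigma$ is holomorphic near $(0,\tau)$, sends this point to the origin, is injective off $\{x=0\}$, and satisfies (6). It therefore carries these curves to $N$ disjoint parabolic curves for $f$, which avoid $\{z=0\}$ and lie in the prescribed neighbourhood.

This proves Theorem 2, and with it Theorem 1. ∎
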